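\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{palatino}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\title{On the triviality of $\A^2$-forms over rings of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, for every field $k$ which is not separably closed, there is a separable $\A^2$-form over $k[s,t]$ which is not a polynomial ring. We also determine the smooth affine varieties over a perfect field on which every \'etale locally trivial $\A^2$-fibration is Zariski locally trivial. Over $\bC$ they are exactly the varieties of dimension at most two.
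\end{abstract}

\section{Introduction}

All rings and algebras considered here are commutative and unital. For an algebra $A$ over a ring $R$, we write $A=R^{[n]}$ to say that $A$ is a polynomial algebra in $n$ variables over $R$. An element $g$ of $A=R^{[2]}$ is a \emph{coordinate} if $A=R[g]^{[1]}$. The residue field at $\p\in\Spec(R)$ is written $\kappa(\p)$. We call $A$ \emph{trivial} if $A=R^{[2]}$, and \emph{locally trivial} if $A_\p=R_\p^{[2]}$ for all $\p\in\Spec(R)$.

Suppose that $R$ contains a field $k$. Then $A$ is a \emph{separable $\A^2$-form} over $R$ (with respect to $k$) if $A\otimes_kL=(R\otimes_kL)^{[2]}$ for some separable field extension $L$ of $k$. The subject begins with a theorem of T.~Kambayashi (\cite[Theorem 3]{K}).

\medskip\noindent
{\bf Theorem A.} Every separable $\A^2$-form over a field is trivial.

\medskip
In characteristic zero, A.~K.~Dutta extended Theorem A to PIDs (\cite{D}), using A.~Sathaye's theorem on $\A^2$-fibrations over a discrete valuation ring (\cite{S}). Dutta, N.~Gupta and A.~Lahiri then treated one-dimensional Noetherian domains containing $\bQ$ (\cite{DGL}). Sathaye's theorem fails in positive residue characteristic, as T.~Asanuma showed (\cite[Theorem 5.1]{A}). Nevertheless, P.~Ghosh and Gupta proved the following (\cite[Theorem 2.9]{GG}).

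\medskip\noindent
{\bf Theorem B.} Over a Dedekind domain containing a field of any characteristic, every separable $\A^2$-form is locally trivial. Over a PID it is trivial.

\medskip
All these results concern base rings of dimension at most one. This leaves the following problem.

\medskip\noindent
{\bf Question 1.} Does Theorem B hold in higher dimension? In particular, is every separable $\A^2$-form over $k[s,t]$ trivial?

\medskip
The answer is negative as soon as $k$ has a proper separable algebraic extension, and the splitting field of the form can be prescribed (Theorem \ref{plane}).

\medskip\noindent
{\bf Theorem C.} Let $L\neq k$ be a finite Galois extension of a field $k$. There is a $k[s,t]$-algebra $A$ such that, for every field extension $k_1$ of $k$,
$$
A\otimes_kk_1=k_1[s,t]^{[2]}\quad\Longleftrightarrow\quad L\text{ embeds in }k_1\text{ over }k.
$$
If $L$ does not embed in $k_1$, then $A$ remains non-trivial over $k_1[[s,t]]$.

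\medskip
For $k=\bR$ the example is
$$
A=\bR(s,t)[X,Y]\ \cap\ \bC\left[s,t,\frac1{\bar a}\right]\left[X,\,Y,\,\frac{\bar a^4Y+\bar a(X-iY)^8-a^2(X-iY)}{a^4}\right],
$$
where $a=s-it$ and $\bar a=s+it$. The same construction gives a converse to Theorem B (Theorem \ref{converse}).

\medskip\noindent
{\bf Theorem D.} Let $R$ be a normal affine domain over a field $k$ which is not separably closed. If $k$ is real closed, assume that $\Spec(R)$ has a smooth $k$-rational point. Then all separable $\A^2$-forms over $R$ are locally trivial if and only if $\dim R\leqslant1$.

\medskip
There is a more general notion of form which is also of interest over algebraically closed fields. For any ring $R$, we call $A$ an \emph{\'etale $\A^2$-form} over $R$ if $A\otimes_RR'=R'^{[2]}$ for some faithfully flat \'etale $R$-algebra $R'$. By Theorem A, such an algebra is an $\A^2$-fibration, that is, it is flat and finitely presented and all its fibres are affine planes. The next question is the case $n=2$ of \cite[Question 2]{G}. It asks whether the automorphism group of the plane is special in the sense of J.-P.~Serre (\cite{Se}).

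\medskip\noindent
{\bf Question 2.} Over which rings is every \'etale $\A^2$-form locally trivial?

\medskip
Ghosh showed that Dedekind domains have this property (\cite[Theorem 1.3]{G}). In particular, Asanuma's non-trivial fibrations are not \'etale forms. The recent counterexamples to the Dolgachev--Weisfeiler conjecture in \cite{O} and \cite{ADWW} have fibres of dimension at least three, so they do not bear on Question 2 either.

Our next result is positive. It says that on a smooth surface an \'etale form can fail to be locally trivial only because of an extension of the residue field (Theorem \ref{hensel}).

\medskip\noindent
{\bf Theorem E.} Let $R$ be the local ring of a closed point on a smooth surface over an infinite perfect field, and let $R^h$ be its henselization. If $A$ is an $R$-algebra with $A\otimes_RR^h=(R^h)^{[2]}$, then $A=R^{[2]}$.

\medskip
Together, the two methods settle Question 2 for smooth affine varieties over perfect fields (Theorem \ref{class}).

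\medskip\noindent
{\bf Theorem F.} Let $R$ be a smooth affine domain over a perfect field. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] Every \'etale $\A^2$-form over $R$ is locally trivial.
\item[\rm(ii)] Either $\dim R\leqslant1$, or $\dim R=2$ and $R/\m$ is algebraically closed for every maximal ideal $\m$ of $R$.
\end{enumerate}

Thus every \'etale $\A^2$-form over a smooth complex surface is locally trivial, while $\bC^{[3]}$ carries one which is not.

Several known ideas enter the proofs. Our forms are split by successive substitutions of the type used by M.~Nagata (\cite{N}) and P.~Russell (\cite{R}). We prove their non-triviality by confining all coordinates of the generic fibre to a proper subring defined by a valuation. This is a relative version of the Derksen invariant, which was applied to the cancellation problem in \cite{Gu} and \cite{O}; Lemma \ref{top} is a variant of the degeneration argument of \cite{DHM}. The proof of Theorem E uses H.~Lindel's patching method (\cite{L}) and a projection lemma in the spirit of O.~Gabber's presentation theorem (see \cite{CHK}). An additional moving argument is needed there, because automorphisms of the plane over a PID need not be tame.

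\section{Main Theorems}

We begin with the results quoted from the literature. For a ring $D$, let $G(D)$ be the group of $D$-algebra automorphisms of $D[X,Y]$. An element of $G(D)$ is \emph{elementary} if it is of the form $(X,Y)\mapsto(X+cY^j,Y)$ or $(X,Y)\mapsto(X,Y+cX^j)$, with $c\in D$ and $j\geqslant0$. The theorem of Jung and van der Kulk (\cite{J}, \cite{vdK}) gives the following.

\begin{thm}\label{jung}
If $K$ is a field, then every element of $G(K)$ with Jacobian determinant $1$ is a product of elementary automorphisms.
\end{thm}

The first assertion below is \cite[Theorem 1.3]{G}, which is based on \cite[Theorem 2.5]{GG}. The second follows because a finitely presented, locally polynomial algebra is the symmetric algebra of a projective module (\cite{BCW}).

\begin{thm}\label{pid}
An \'etale $\A^2$-form over a Dedekind domain is locally trivial. Over a PID it is trivial.
\end{thm}

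We need two elementary lemmas.

\begin{lem}\label{top}
Let $(O,\pi)$ be a discrete valuation ring with field of fractions $K$ and residue field $\kappa$. Let $g\in O[X,Y]$ be a coordinate of $K[X,Y]$ whose image $\overline g\in\kappa[X,Y]$ has degree $N\geqslant1$. Then the homogeneous component $H$ of $\overline g$ of degree $N$ is a scalar multiple of $\ell^N$, for a linear form $\ell$ with coefficients in $\kappa$.
\end{lem}

\begin{proof}
Adjoining a root of $\pi$ to $O$ does not change $\kappa$. Adjoin $\varpi$ with $\varpi^n=\pi$, where $n>\deg g$, and replace $g$ by $\varpi^Ng(X/\varpi,Y/\varpi)$. We may then assume that $\overline g=H$.

Write $K[X,Y]=K[g,g']$. Let $\phi:K[X,Y]\to K[X,Y][\tau]$ be the $K$-homomorphism with $\phi(g)=g$ and $\phi(g')=g'+\tau$. Then
$$
\phi(X)=X+\sum_{j\geqslant1}u_j\tau^j,\qquad\phi(Y)=Y+\sum_{j\geqslant1}v_j\tau^j,
$$
where $u_j,v_j\in K[X,Y]$ are not all zero. Let $\nu$ denote the least value of the coefficients of a polynomial. After adjoining a further root of $\pi$, there is $c\in K$ whose value is the minimum of the numbers $\nu(u_j)/j$ and $\nu(v_j)/j$. Replace $\tau$ by $\tau/c$. Now all $u_j,v_j$ lie in $O[X,Y]$, and their images in $\kappa[X,Y]$ are not all zero. So $\phi$ reduces to a homomorphism $\overline\phi:\kappa[X,Y]\to\kappa[X,Y][\tau]$ which fixes $H$.

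Factor $H$ into linear forms over an algebraic closure of $\kappa$. Since the degree in $\tau$ is additive, $\overline\phi$ fixes each factor. The form $\lambda X+\mu Y$ is fixed exactly when $\lambda\overline{u_j}+\mu\overline{v_j}=0$ for all $j$. This is a non-zero system of linear equations defined over $\kappa$. Hence all the factors are proportional to one form with coefficients in $\kappa$.
\end{proof}

\begin{lem}\label{step}
Let $D$ be a domain and $q\geqslant2$. Let $\alpha,\beta,\gamma\in D$ be such that $\alpha\beta\neq0$ and $\gamma$ is nilpotent modulo $\beta$. Put
$$
Z=\frac{\beta Y+\gamma X^q-\alpha X}{\alpha^2}.
$$
Then there is a ring $E=D[U,V]=D^{[2]}$ with $D[X,Y]\subseteq E\subseteq D[1/\alpha][X,Y]$ such that
$$
E[1/\beta]=D[1/\beta][X,Y,Z],\qquad X\equiv\alpha U,\quad Y\equiv\alpha V\pmod{\beta E}.
$$
\end{lem}

\begin{proof}
Let $\rho(T)=\gamma\alpha^{q-2}T^q-T$. As $\gamma$ is nilpotent modulo $\beta^2$, there is $\eta\in D[T]$ with
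$$
\rho(\eta(T))\equiv\eta(\rho(T))\equiv T\pmod{\beta^2}.
$$
We have $Z=\rho(X/\alpha)+\beta Y/\alpha^2$. Therefore
$$
W:=\frac{X-\alpha\eta(Z)}{\beta}\in D[1/\alpha][X,Y].
$$
Put $E=D[Z,W]$. Then $X=\alpha\eta(Z)+\beta W\in E$, and $E[1/\beta]=D[1/\beta][X,Z]$ contains $Y$. In particular, $E=D^{[2]}$. Expanding $X^q$ modulo $\beta^2E$, we find
$$
\beta Y=\alpha^2Z-\gamma X^q+\alpha X\equiv-\alpha\beta\,\rho'(\eta(Z))\,W\pmod{\beta^2E}.
$$
So $Y\in E$ and $Y\equiv-\alpha\rho'(\eta(Z))W\pmod{\beta E}$.

Now let $U=\eta(Z)+\beta W$ and $V=(Z-\rho(U))/\beta$. Expanding $\rho(U)$ in the same way shows that $V\in E$ and $V\equiv-\rho'(\eta(Z))W\pmod{\beta E}$. This gives the two congruences. Finally, $Z=\rho(U)+\beta V$ lies in $D[U,V]$, and $\eta(Z)\equiv U$ modulo $\beta D[U,V]$. Hence $W=(U-\eta(Z))/\beta$ also lies in $D[U,V]$, and $E=D[U,V]$.
\end{proof}

We construct our forms over a universal base. Fix $r\geqslant2$ and put $q=2r^2$. Let $\theta_1,\dots,\theta_r,s,t$ be indeterminates, let $\Delta=\prod_{i<j}(\theta_i-\theta_j)^2$, and let
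$$
B'=\bZ[\theta_1,\dots,\theta_r,1/\Delta][s,t].
$$
The symmetric group $S_r$ acts on $B'$ by permuting the $\theta_i$. Its ring of invariants $B$ is generated by $s$, $t$, $1/\Delta$ and the coefficients of $\prod_i(T-\theta_i)$. The extension $B\subseteq B'$ is finite, \'etale and Galois with group $S_r$. Set
$$
a_i=s-\theta_it,\qquad d=a_1\cdots a_r\in B,\qquad d_i=d/a_i,\qquad X_i=X-\theta_iY.
$$
For $\gamma\in B'$, define
$$
Z_i(X,Y;\gamma)=\frac{d_i^{2r}Y+\gamma X_i^q-a_i^rX_i}{a_i^{2r}},\qquad Z_i=Z_i(X,Y;d_i).
$$
Inside $B'[1/d][X,Y]$, consider the rings
$$
A_i=B'[1/d_i][X,Y,Z_i]\qquad\text{and}\qquad\mathcal A'=A_1\cap\dots\cap A_r.
$$
Note that $X$, $Y$ and all the $Z_i$ lie in $\mathcal A'$, because $a_i$ divides $d_j$ for $j\neq i$.

\begin{prop}\label{split}
We have $\mathcal A'=B'^{[2]}$, and $\mathcal A'[1/d_i]=A_i$ for every $i$.
\end{prop}

\begin{proof}
By induction on $j=0,\dots,r$, we find a subring $E_j=B'[U,V]=B'^{[2]}$ of $B'[1/d][X,Y]$ such that
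\begin{enumerate}
\item[\rm(a)] $A_i=E_j[1/d_i]$ for $i\leqslant j$;
\item[\rm(b)] $A_i=E_j[1/d_i][Z_i(U,V;\gamma_i)]$ for $i>j$, with some $\gamma_i\in d_iB'$.
\end{enumerate}
Start with $E_0=B'[X,Y]$. Given $E_{j-1}=B'[U,V]$, apply Lemma \ref{step} to the variables $U-\theta_jV$ and $V$, with $\alpha=a_j^r$, $\beta=d_j^{2r}$ and $\gamma=\gamma_j$. After a linear change of the new variables, we obtain $E_j=B'[U',V']$ with
$$
E_j[1/a_j]=E_{j-1}[1/a_j],\qquad E_j[1/d_j]=A_j,
$$
and
$$
U\equiv\alpha U',\quad V\equiv\alpha V'\pmod{d_j^{2r}E_j}.
$$
If $i\neq j$, then $a_j$ divides $d_i$, so $E_j[1/d_i]=E_{j-1}[1/d_i]$. This proves (a). If $i>j$, then $a_i^{2r}$ divides $d_j^{2r}$, so the congruences give
$$
Z_i(U,V;\gamma_i)-\alpha\,Z_i(U',V';\alpha^{q-1}\gamma_i)\in E_j.
$$
Since $\alpha$ is a unit in $B'[1/d_i]$, this proves (b).

The ring $E_r$ is a UFD in which $d_1,\dots,d_r$ have no common prime factor. Hence $\mathcal A'=\bigcap_iE_r[1/d_i]=E_r$, and both assertions follow.
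\end{proof}

The group $S_r$ acts on $B'[1/d][X,Y]$, fixing $X$ and $Y$, and permutes the rings $A_i$. Let $\mathcal A$ be the ring of invariants of $\mathcal A'$. Galois descent gives
$$
\mathcal A\otimes_BB'=\mathcal A'\qquad\text{and}\qquad\mathcal A[1/d]=B[1/d][X,Y].
$$
In particular, $\mathcal A$ is flat and finitely presented over $B$.

\begin{rem}\label{base}
Let $R$ be any ring. Let $F\in R[T]$ be monic of degree $r\geqslant2$ with invertible discriminant, and let $s,t\in R$. These data define a homomorphism $B\to R$, which sends $d$ to the homogenization $t^rF(s/t)$ of $F$. We put
$$
A(F,s,t)=\mathcal A\otimes_BR.
$$
This algebra is compatible with base change, and its localization at $d$ is $R[1/d][X,Y]$. By Proposition \ref{split}, it becomes trivial over any $R$-algebra over which $F$ is a product of linear factors. Taking $R\otimes_BB'$, we see that $A(F,s,t)$ is an \'etale $\A^2$-form over $R$.
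\end{rem}

The following proposition is the source of all our negative results.

\begin{prop}\label{obstruction}
Let $R$ be a regular local ring of dimension two, with maximal ideal $\m=(s,t)$ and residue field $\kappa$. Let $F\in R[T]$ be monic of degree $r\geqslant2$ with invertible discriminant. If $F$ has no root in $\kappa$, then $A(F,s,t)\neq R^{[2]}$.
\end{prop}

\begin{proof}
Put $A=A(F,s,t)$, and let $K$ be the field of fractions of $R$. Let $S$ be the strict henselization of $R$. It is regular with parameters $s,t$, and its residue field $\kappa^s$ is a separable closure of $\kappa$. Write $F=\prod_i(T-\theta_i)$ over $S$. The residues $\overline{\theta_i}$ are distinct and lie outside $\kappa$. By flatness and Proposition \ref{split},
\begin{equation}\label{incl}
A\subseteq R[1/d][X,Y],\qquad Z_i\in A\otimes_RS\subseteq S[1/d_i][X,Y,Z_i].
\end{equation}

Let $\nu$ be the $\m$-adic order valuation of $K$. It is the restriction of the order valuation of $S$, which we also call $\nu$. A non-zero element $b$ of the field of fractions of $S$ has an initial form $b^*\in\kappa^s(s,t)$, homogeneous of degree $\nu(b)$. If $b\in K$, then $b^*\in\kappa(s,t)$. For a non-zero polynomial $g=\sum g_{mn}X^mY^n$, put
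$$
\nu(g)=\min\nu(g_{mn}),\qquad g^*=\sum_{\nu(g_{mn})=\nu(g)}g_{mn}^*X^mY^n.
$$
We have $(gg')^*=g^*g'^*$. To simplify the notation we write $a_i$, $d_i$, $d$, $X_i$ also for the initial forms of these elements. Since $\nu(d_i)=r-1$ is smaller than both $\nu(a_i^r)$ and $\nu(d_i^{2r})$,
\begin{equation}\label{lead}
Z_i^*=d_iX_i^q/a_i^{2r},\qquad\nu(Z_i)=-r-1<0.
\end{equation}

\smallskip\noindent
{\it Step} 1: Let $0\neq g\in A$. We claim that
\begin{equation}\label{pole}
\ord_{a_i}\big(\text{coefficient of }X_i^mY^n\text{ in }g^*\big)\geqslant-m/r
\end{equation}
for all $i,m,n$, where $g^*$ is expanded in the variables $X_i,Y$.

The relation $d_iX_i^q=a_i^{2r}Z_i+a_i^rX_i-d_i^{2r}Y$ and \eqref{incl} allow us to write
$$
g=\sum_{j,n\geqslant0}\ \sum_{0\leqslant l<q}c_{jln}Z_i^jX_i^lY^n,\qquad c_{jln}\in S[1/d_i].
$$
By \eqref{lead}, the initial form of a non-zero summand is
$$
c_{jln}^*\,d_i^j\,a_i^{-2rj}\,X_i^{qj+l}Y^n.
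$$
Different summands give different monomials $X_i^{qj+l}Y^n$. So there is no cancellation, and $g^*$ is the sum of some of these initial forms. The linear form $a_i$ does not divide $d_i$ in $\kappa^s[s,t]$. Therefore the displayed coefficient has order at least $-2rj=-qj/r$ along $a_i$. This proves \eqref{pole}.

\smallskip\noindent
{\it Step} 2: We show that $\nu(g)\geqslant0$ whenever $g\in A$ is a coordinate of $K[X,Y]$.

Let $N$ be the degree of $g^*$ in $X,Y$. The valuation ring of $\nu$ in $K$ has uniformizer $t$ and residue field $\kappa(s/t)$. Applying Lemma \ref{top} to $g/t^{\nu(g)}$ and clearing denominators, we can write the component of $g^*$ of degree $N$ as
$$
c\,(\lambda X+\mu Y)^N.
$$
Here $\lambda,\mu\in\kappa[s,t]$ are coprime forms of a common degree $m\geqslant0$, and $c\in\kappa(s,t)$ is homogeneous. (If $N=0$, take $\lambda=0$ and $\mu=1$.) By \eqref{incl}, both $c\lambda^N$ and $c\mu^N$ lie in $\kappa[s,t][1/d]$, and hence so does $c$. Consequently
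\begin{equation}\label{degree}
\nu(g)=\deg c+mN\geqslant\sum_{i=1}^r\ord_{a_i}(c)+mN.
\end{equation}
Put $\mu_i=\lambda\overline{\theta_i}+\mu$, so that $\lambda X+\mu Y=\lambda X_i+\mu_iY$. Applying \eqref{pole} to the coefficients of $Y^N$ and $X_i^N$ gives
$$
\ord_{a_i}(c\mu_i^N)\geqslant0,\qquad\ord_{a_i}(c\lambda^N)\geqslant-N/r.
$$
If $m=0$, then each $\mu_i$ is a non-zero constant, because $\overline{\theta_i}\notin\kappa$. So $\ord_{a_i}(c)\geqslant0$ for all $i$. If $m\geqslant1$, then $a_i$ cannot divide both $\lambda$ and $\mu_i$, so $\ord_{a_i}(c)\geqslant-N/r$ for all $i$. In both cases \eqref{degree} yields $\nu(g)\geqslant0$.

\smallskip
Now suppose that $A=R[g,g']$. Then $g$ and $g'$ are coordinates of $K[X,Y]$. By Step 2, $\nu$ is non-negative on $A\otimes_RS=S[g,g']$. This contradicts \eqref{incl} and \eqref{lead}.
\end{proof}

Theorems C and D follow quickly.

\begin{thm}\label{plane}
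Let $L=k[T]/(F)$ be a Galois extension of a field $k$, where $F$ is monic of degree at least two. Let $A=A(F,s,t)$, formed over the polynomial ring $k[s,t]$, and let $k_1$ be a field extension of $k$. If $L$ embeds in $k_1$ over $k$, then $A\otimes_kk_1=k_1[s,t]^{[2]}$. Otherwise $A\otimes_{k[s,t]}k_1[[s,t]]$ is non-trivial.
\end{thm}

\begin{proof}
Since $L$ is Galois over $k$, the polynomial $F$ either splits over $k_1$ or has no root in $k_1$, according as $L$ embeds in $k_1$ or not. Apply Remark \ref{base} in the first case and Proposition \ref{obstruction} in the second.
\end{proof}

\begin{thm}\label{converse}
Let $R$ be an affine domain of dimension at least two over a field $k$ which is not separably closed. If $k$ is real closed, assume that $\Spec(R)$ has a smooth $k$-rational point. Then there is an $R$-algebra which becomes trivial after a finite Galois extension of $k$, but is not locally trivial. Together with Theorems A and B, this proves Theorem D.
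\end{thm}

\begin{proof}
It is enough to find a prime $\p$ of height two with $R_\p$ regular, and a monic separable $F\in k[T]$ of degree at least two with no root in $\kappa(\p)$. Indeed, choose $s,t\in\p$ generating $\p R_\p$. Then $A(F,s,t)$ becomes trivial over the splitting field of $F$, and it is non-trivial at $\p$ by Proposition \ref{obstruction}.

\smallskip\noindent
{\it Case} 1: $k$ is not real closed. By the Artin--Schreier theorem, $k$ has finite separable extensions of arbitrarily large degree. Take any prime $\p$ of height two in the regular locus of $R$. The algebraic closure of $k$ in $\kappa(\p)$ has finite degree over $k$. Any monic irreducible separable $F$ of larger degree will do.

\smallskip\noindent
{\it Case} 2: $k$ is real closed. Let $\m$ be a smooth rational point, and let $\p R_\m$ be generated by two members of a regular system of parameters of $R_\m$. The ring $R_\m/\p R_\m$ is normal and has residue field $k$. Hence $F=T^2+1$ has no root in its field of fractions $\kappa(\p)$.
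\end{proof}

We turn to Theorem E. Let $(R,\m)$ be the local ring of a closed point on a smooth surface over an infinite perfect field $k$. Call a pair $x,y\in R$ a \emph{chart} if the residues of $x,y$ generate $R/\m$ over $k$ and $dx,dy$ form a basis of $\Omega_{R/k}\otimes_RR/\m$. Charts exist because $R/\m$ is separable over $k$. A pair congruent to a chart modulo $\m^2$ is again a chart.

For a chart, let $R_{x,y}$ be the localization of $k[x,y]=k^{[2]}$ at $\m\cap k[x,y]$. The inclusion $R_{x,y}\subseteq R$ is faithfully flat and induces an isomorphism of completions. We say that the chart is \emph{adapted} to a non-zero element $f\in R$ if
$$
R=R_{x,y}+fR.
$$
In that case, a comparison of completions shows that the ideal $fR\cap R_{x,y}$ is principal and generates $fR$. So $fR=f_1R$ for some $f_1\in R_{x,y}$. It follows that the chart is adapted to every divisor of every power of $f$. Any chart is adapted to $1$.

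\begin{lem}\label{chart}
Let $h,e\in R$ be non-zero and coprime, let $(x,y)$ be a chart adapted to $h$, and let $N\geqslant1$. Then there is a chart $(x',y')$ adapted to $he$ such that $x'\equiv x$ and $y'\equiv y$ modulo $h^N\m^2$.
\end{lem}

\begin{proof}
Let $\p_1,\dots,\p_l$ be the minimal primes of $eR$, and put $K_j=\kappa(\p_j)$. Each $K_j$ is a function field in one variable over $k$. Let $I=h^N\m^2$, and choose $u\in I$ outside all the $\p_j$. Let $\mu\in k[T]$ be the minimal polynomial of the residue of $x$. As $k$ is infinite, we can choose $x'\in x+ku$ such that $\mu(x')\notin\p_j$ for all $j$.

Let $\mathcal Q$ be the set of those places of the fields $K_j$ at which $\mu(x')$ vanishes and some element of $R$ has a pole. This set is finite. For each $Q\in\mathcal Q$, the ideal $I$ contains elements with poles of arbitrarily large order at $Q$. Hence the elements $z\in I$ for which $y+z$ is regular at $Q$ lie in a proper affine subspace of the $k$-vector space $I$. Since $k$ is infinite, there is $y'\in y+I$ with a pole at every $Q\in\mathcal Q$.

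Put $R_1=R_{x',y'}$, and let $C_j$ be its image in $K_j$. The local domain $C_j$ contains the non-zero non-unit $\mu(x')$. So it has dimension one, and $K_j$ is finite over its field of fractions. A place $Q$ of $K_j$ whose valuation ring contains $C_j$ is therefore centred at the maximal ideal of $C_j$. Thus $\mu(x')$ vanishes at $Q$ and $y'$ is regular at $Q$. By the choice of $y'$, the valuation ring of $Q$ contains $R/\p_j$. It follows that $R/\p_j$ lies in the integral closure of $C_j$ in $K_j$, and so is a finite $R_1$-module.

The map $R_1\to R/hR$ is surjective, since $(x',y')\equiv(x,y)$ modulo $h\m^2$. The module $R/heR$ has a finite filtration with quotients among $R/hR$ and the $R/\p_j$, so it is finite over $R_1$. The maximal ideal of $R_1$ generates $\m$, and the two residue fields agree. By Nakayama's lemma, $R_1\to R/heR$ is surjective.
\end{proof}

\begin{thm}\label{hensel}
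Let $R$ be as above, and let $A$ be an $R$-algebra with $A\otimes_RR^h=(R^h)^{[2]}$. Then $A=R^{[2]}$.
\end{thm}

\begin{proof}
By faithfully flat descent, $A$ is flat and finitely presented over $R$. Hence
$$
A':=A\otimes_RR'=R'[X,Y]
$$
for some local \'etale neighbourhood $(R',\m')$ of $R$ with the same residue field. In particular, $A$ is an \'etale $\A^2$-form over $R$. The ring $R'$ is again the local ring of a closed point on a smooth surface.

By the local structure of \'etale maps, $R'$ is the localization of $R[T]/(P)$ at $(\m,T)$, for a polynomial $P$ with $P(0)\in\m$ and $P'(0)\notin\m$. Following Lindel, put $h=P(0)$. Then $hR'=TR'$ and
$$
R/hR=R'/hR'.
$$
If $h=0$, then $R'=R$ and we are done. Otherwise $R[1/h]$ is a PID, and Theorem \ref{pid} gives $A[1/h]=R[1/h][U,V]$.

Let $\sigma\in G(R'[1/h])$ send $X,Y$ to $U,V$. The prime factors of $h$ in $R$ remain prime in $R'$. So every unit of $R'[1/h]$ is the product of a unit of $R'$ and a unit of $R[1/h]$. After rescaling $X$ and $U$, we may assume that $\sigma$ has Jacobian determinant $1$. We shall find
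\begin{equation}\label{goal}
\tau\in G(R[1/h])\quad\text{with}\quad\sigma\tau^{-1}\in G(R').
\end{equation}
This suffices. Indeed, the images $U',V'$ of $X,Y$ under $\sigma\tau^{-1}$ then generate both $A[1/h]$ over $R[1/h]$ and $A'$ over $R'$. By faithful flatness they lie in $A[1/h]\cap A'=A$, and $A=R[U',V']$.

\smallskip\noindent
{\it Step} 1: By Theorem \ref{jung}, $\sigma$ is a product of elementary automorphisms over the field of fractions of $R'$. Replacing their coefficients $c=(c_1,\dots,c_m)$ by indeterminates $C=(C_1,\dots,C_m)$, we obtain $w(C)\in G(\bZ[C])$ with $\sigma=w(c)$. Choose a common denominator $f=h^ne$ of the $c_i$, where $n\geqslant1$ and $e\in R'$ is coprime to $h$.

The coefficients of $w(C)w(C')^{-1}$ and of its inverse differ from those of the identity by elements of the ideal of $\bZ[C,C']$ generated by the $C_i-C_i'$. Hence there is an integer $M\geqslant1$, depending only on $w$, with the following property. For every domain $D$ and every non-zero $b\in D$,
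\begin{equation}\label{cont}
u,u'\in b^{-1}D^m,\quad u-u'\in b^MD^m\quad\Longrightarrow\quad w(u)w(u')^{-1}\in G(D).
\end{equation}
Put $N=n(M+2)$.

\smallskip\noindent
{\it Step} 2: By Lemma \ref{chart}, applied to the pair $1,h$, the ring $R$ has a chart $(x,y)$ adapted to $h$. It is also a chart of $R'$ adapted to $h$. Applying the lemma again, now in $R'$, we get a chart $(x',y')$ of $R'$ which is adapted to $he$ and congruent to $(x,y)$ modulo $h^N\m'^2$. Put $R_1=R'_{x',y'}$, and choose $h_1,f_1\in R_1$ with $h_1R'=hR'$ and $f_1R'=fR'$.

Since $R'=R_1+f^{M+1}R'$, there is $c'\in f_1^{-1}R_1^m$ with $c-c'\in f^MR'^m$. By \eqref{cont},
\begin{equation}\label{first}
\sigma\,w(c')^{-1}\in G(R').
\end{equation}
In particular, $w(c')\in G(R'[1/h])$. The coefficients of $w(c')$ and of its inverse also lie in the field of fractions of $R_1$. As $R'$ is faithfully flat over $R_1$, we conclude that
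$$
w(c')\in G(R_1[1/h_1]).
$$

\smallskip\noindent
{\it Step} 3: The ring $R_1$ need not be contained in $R$, so we move it there. Let $\psi:R_1\to R_{x,y}\subseteq R$ be the $k$-isomorphism with $\psi(x')=x$ and $\psi(y')=y$. Then
\begin{equation}\label{psi}
\psi(b)\equiv b\pmod{h^N\m'^2}\qquad\text{for all }b\in R_1.
\end{equation}
It follows that $\psi(h_1)R'=hR'$, and hence $\psi(h_1)R=hR$. Extending $\psi$ to the fields of fractions, we obtain
$$
\tau:=w(\psi(c'))\in G(R[1/h]).
$$
The automorphism $w(c')\tau^{-1}$ lies in $G(R'[1/h])$. Let $\q$ be a minimal prime of $hR'$, and let $D=R'_\q$. Since $e$ is a unit of $D$ and $N>n$, \eqref{psi} shows that both $f_1$ and $\psi(f_1)$ generate $h^nD$. Writing $c_i'=b_i/f_1$ with $b_i\in R_1$, we have $c_i',\psi(c_i')\in h^{-n}D$ and
$$
\psi(c_i')-c_i'=\frac{\psi(b_i)f_1-b_i\psi(f_1)}{f_1\psi(f_1)}\in h^{N-2n}D=h^{nM}D.
$$
By \eqref{cont}, $w(c')\tau^{-1}\in G(D)$. This holds for every $\q$, and $R'$ is normal, so $w(c')\tau^{-1}\in G(R')$. Combined with \eqref{first}, this proves \eqref{goal}.
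\end{proof}

It remains to prove Theorem F.

\begin{thm}\label{class}
Let $R$ be a smooth affine domain over a perfect field $k$. Every \'etale $\A^2$-form over $R$ is locally trivial if and only if either $\dim R\leqslant1$, or $\dim R=2$ and $R/\m$ is algebraically closed for every maximal ideal $\m$.
\end{thm}

\begin{proof}
If $\dim R\leqslant1$, use Theorems A and \ref{pid}. If $\dim R\geqslant2$ and $k$ is finite, Theorem \ref{converse} gives a form which is not locally trivial. So assume that $\dim R\geqslant2$ and $k$ is infinite.

\smallskip\noindent
{\it Case} 1: $\dim R=2$. Suppose that all the fields $R/\m$ are algebraically closed. Then $R_\m^h$ is strictly henselian, so every \'etale form becomes trivial over it. By Theorem \ref{hensel}, the form is trivial over $R_\m$ for every $\m$.

Suppose instead that some $R/\m$ is not algebraically closed. Then there is a monic irreducible $F\in k[T]$ of degree greater than $[R/\m:k]$, and it has no root in $R/\m$. If $s,t\in R$ generate $\m R_\m$, then $A(F,s,t)$ is non-trivial at $\m$ by Proposition \ref{obstruction}.

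\smallskip\noindent
{\it Case} 2: $\dim R=n\geqslant3$. Choose a separating transcendence basis $x_1,\dots,x_n\in R$. There is a non-zero $g\in k[x_1,\dots,x_n]$ such that $R[1/g]$ is finite and \'etale over $k[x_1,\dots,x_n][1/g]$. Take $\xi\in k^n$ with $\xi_1\xi_2\,g(\xi)\neq0$, and put
$$
s=x_1x_2-\xi_1\xi_2,\qquad t=x_3-\xi_3.
$$
These generate a prime ideal of $k[x_1,\dots,x_n]$ which contains neither $g$ nor $x_1$. Let $\p$ be a prime of $R$ above it. Then $R_\p$ is regular with parameters $s,t$, and $\kappa(\p)$ is a finite extension of the rational function field $k(x_1,x_4,\dots,x_n)$. Choose $r$ invertible in $k$ and greater than the degree of this extension. The polynomial $F=T^r-x_1$ is irreducible over $k(x_1,x_4,\dots,x_n)$, so it has no root in $\kappa(\p)$.

Form $A(F,s,t)$ over $R[1/x_1]$. It is non-trivial at $\p$ by Proposition \ref{obstruction}. The element $d=s^r-x_1t^r$ is congruent to a non-zero constant modulo $x_1$. Hence $\Spec(R)$ is covered by $\Spec(R[1/x_1])$ and $\Spec(R[1/d])$. On their intersection, $A(F,s,t)$ equals $R[1/x_1d][X,Y]$ by Remark \ref{base}. We may therefore glue it to $R[1/d][X,Y]$. The result is an \'etale $\A^2$-form over $R$ which is not locally trivial.
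\end{proof}

\begin{rem}
Proposition \ref{obstruction} does not require $R$ to contain a field. For $R=\bZ[x]$, take $F=T^2+T+1$, $s=2$ and $t=3x$. The discriminant of $F$ is $-3$, and $d=4+6x+9x^2$ is a unit modulo $3$. Gluing as in Case 2 gives an \'etale $\A^2$-form over $\bZ[x]$ which is non-trivial at the maximal ideal $(2,x)$.
\end{rem}

\end{document}
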